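\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Tr}{Tr}

\title{A Sharp Sum-of-Squares Threshold\\ for Unbalanced Bicliques in the Paley Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the exponent $1/2$ in Karatsuba's bound for double character sums is the exact threshold for the Sum-of-Squares (SOS) hierarchy. For all $\alpha,\beta>0$ with $\alpha+\beta<1/2$, SOS needs degree $\Omega(\log p)$ to rule out sets $A,B\subseteq\F_p$ of sizes $p^\alpha$ and $p^\beta$ whose differences $a-b$ are all nonzero squares. Once $\alpha>1/2$, degree $O(1/\beta)$ suffices.

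Kunisky and Yu proved a degree-4 lower bound for Paley cliques, and showed that the norm bounds used at higher degree for random graphs fail for Paley graphs. We recover these norm bounds on a random unbalanced submatrix. We then give a short analysis of the pseudo-calibrated witness of Barak et al.\ that needs no other information about the graph. The result holds for every sign matrix that satisfies Weil's bound.
\end{abstract}

\section{Introduction}

In the \emph{bipartite Paley graph}, both sides are copies of $\F_p$, and $a$ is joined to $b$ when $a-b$ is a nonzero square. The basic problem about this graph is to show that it has no large biclique $A\times B$. The \emph{Paley graph conjecture} predicts more. If $\chi$ is the quadratic character and $|A|\ge p^\alpha$, $|B|\ge p^\beta$ for fixed $\alpha,\beta>0$, then
\begin{equation}\label{eq:conj}
\Big|\sum_{a\in A,\,b\in B}\chi(a-b)\Big|\le p^{-\Omega(1)}|A||B|
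\end{equation}
should hold. This would make $\chi(a-b)$ a two-source extractor at every entropy rate \cite{CG88}.

The spectral bound gives \eqref{eq:conj} when $\alpha+\beta>1$. Karatsuba \cite{Kar91} combined H\"older's inequality with Weil's bound to prove it for every $\alpha>1/2$, however small $\beta$ is. Lowering this exponent is a long-standing problem. It has been done for sets with additive structure, for instance by Chang \cite{Cha08}. For exact bicliques, Stepanov's method gives $|A||B|\le(p-1)/2$ \cite{HP21} and, very recently, $\min(|A|,|B|)=O(p^{2/5})$ \cite{Coc26}. Neither bound applies when $\alpha<1/2$ and $\beta$ is small.

A separate line of work asks what semidefinite programming can prove about Paley graphs. The Lov\'asz theta function bounds the clique number by $\sqrt p$. Kunisky and Yu \cite{KY23} showed that the degree-4 SOS relaxation has value $\Omega(p^{1/3})$, and gave numerical evidence that it is polynomially smaller than $\sqrt p$; see also the problem list \cite{BDL26}. We know of no published lower bound for Paley graphs above degree 4. For random graphs, Barak et al.\ \cite{BHK19} proved nearly tight lower bounds up to logarithmic degree. Kunisky and Yu showed that an estimate underlying that proof is false for Paley graphs.

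Karatsuba's argument is itself an SOS proof, whose degree grows as $\beta$ shrinks. Can a different SOS proof, perhaps of much higher degree, lower his exponent? We show that it cannot, unless its degree is at least logarithmic.

\begin{theorem}\label{thm:main}
Fix $\alpha,\beta>0$ and let $p$ be a large prime. Consider the statement that the bipartite Paley graph has a biclique with $|A|\ge p^\alpha$ and $|B|\ge p^\beta$.
\begin{enumerate}
\item[(i)] If $\alpha+\beta<1/2$, every SOS refutation of this statement has degree $\Omega(\log p)$.
\item[(ii)] If $\alpha>1/2$, it has an SOS refutation of degree $O(\lceil1/\beta\rceil)$.
\end{enumerate}
\end{theorem}

Part (i) is our contribution, and part (ii) is Karatsuba's argument. Thus constant-degree SOS succeeds for all $\beta>0$ if $\alpha>1/2$, and fails for all small $\beta>0$ if $\alpha<1/2$. A biclique has no cancellation at all, so in case (i) low-degree SOS cannot certify any saving in \eqref{eq:conj}. The theorem does not cover the region where $\alpha,\beta\le1/2\le\alpha+\beta$. In particular, we do not determine the threshold for balanced bicliques or for cliques.

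Our witness is an average of the pseudo-calibrated witnesses of \cite{BHK19}, and we use their idea of cutting graphs along extreme minimum separators. What is new in the positivity proof is the treatment of overlaps between the pieces. The norm bounds are of the kind proved for random graphs by Ahn, Medarametla and Potechin \cite{AMP16}. We obtain them by charging first and last appearances in a trace walk, as in \cite{HKPX23,Xu24}. That Weil's bound yields small-bias distributions is classical \cite{AGHP92}, and moments of random submatrices of the Paley matrix were studied in \cite{MMP21}. The only result that we use without proof is Weil's bound.

\subsection{Notation}
We work with a vertex set $V=V_1\sqcup V_2$, where $|V_i|=n_i$. An \emph{edge} is a pair in $V_1\times V_2$, and a \emph{graph} is a set $T$ of edges. We write $V(T)$ for the vertices that meet $T$, and $N_T(P)$ for the neighbors of a set $P$. Given signs $\sigma_e$ on the edges, $\sigma_T=\prod_{e\in T}\sigma_e$.

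For $v\in V_i$ put $n_v=n_i$, and let $n^X=\prod_{v\in X}n_v$. We define $\eta^X$ in the same way for any pair $\eta=(\eta_1,\eta_2)$. A \emph{separator} between $I$ and $J$ in $T$ is a set $Y$ that meets every path from $I$ to $J$, including paths of length zero. Its \emph{cost} is $n^Y$, and ``minimum'' always refers to cost.

\subsection{Organization}
Section~\ref{sec:overview} defines the relaxation and the witness, and outlines the argument. Section~\ref{sec:proof} deduces feasibility from a single norm bound, which Section~\ref{sec:conc} proves. Appendix~\ref{app:upper} contains the proof of part (ii).

\section{Preliminaries and Proof Overview}\label{sec:overview}

\subsection{The SOS Relaxation for Biclique}
Let $\Sigma$ be an $N\times N$ matrix with entries $\pm1$. A set $S$ of rows and columns is a \emph{biclique} if $\Sigma_{ab}=1$ for every row $a\in S$ and every column $b\in S$. There is a variable $x_v$ for each row and each column. Polynomials are reduced modulo $x_v^2=x_v$, and $x_S=\prod_{v\in S}x_v$. Let $s_1$ be the sum of the row variables and $s_2$ the sum of the column variables.

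\begin{definition}
A \emph{level-$d$ solution with sizes $(k_1,k_2)$} is a linear functional $\pE$ on polynomials of degree at most $2d+2$ such that $\pE[1]=1$, $\pE[x_S]=0$ whenever $S$ is not a biclique, and
\[
\pE\big[(s_1-k_1)^{e_1}(s_2-k_2)^{e_2}f^2\big]\ge0\qquad\text{for all }e_1,e_2\in\{0,1\}\text{ and }\deg f\le d.
\]
\end{definition}

Such a solution excludes SOS refutations of degree $2d$, even those that multiply the two size constraints. If there is no solution, then duality gives a refutation of degree $O(d)$.

\begin{definition}
We call $\Sigma$ a \emph{Weil matrix} if $\big|\sum_a\prod_{b\in Y}\Sigma_{ab}\big|\le2|Y|\sqrt N$ for every nonempty set $Y$ of columns, and the same holds for its transpose.
\end{definition}

Weil's bound \cite[Theorem 11.23]{IK04} says that $|\sum_{a\in\F_p}\chi(F(a))|\le(k-1)\sqrt p$ for every squarefree polynomial $F$ of degree $k\ge1$. Let $\Sigma_{ab}=1$ if $a-b$ is a nonzero square, and $\Sigma_{ab}=-1$ otherwise. This differs from $\chi(a-b)$ only when $a=b$, so it is a Weil matrix. It therefore suffices to prove the following.

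\begin{theorem}[Formal version of Theorem~\ref{thm:main}]\label{thm:formal}
Fix $\alpha,\beta>0$, and let $k_1=\lceil N^\alpha\rceil$ and $k_2=\lceil N^\beta\rceil$. For all large $N$, every $N\times N$ Weil matrix satisfies the following.
\begin{enumerate}
\item[(i)] If $\eps=(\frac12-\alpha-\beta)/4>0$, it has a solution with sizes $(k_1,k_2)$ at level $\lfloor\eps^3\log_2N/1000\rfloor$.
\item[(ii)] If $\alpha>1/2$, it has no solution with sizes $(k_1,k_2)$ at level $2\lceil1/(2\beta)\rceil$.
\end{enumerate}
\end{theorem}

\subsection{The Pseudo-calibrated Witness}
Consider signs $\sigma$ on $V_1\times V_2$ and a cutoff $D$. Let $w(W)$ be a weight that depends only on $|W\cap V_1|$ and $|W\cap V_2|$. Define a linear functional by
\begin{equation}\label{eq:L}
\cL_w[x_S]=\sum_{T:\ |S\cup V(T)|\le D}w\big(S\cup V(T)\big)\,\sigma_T .
\end{equation}
When $w(W)=\eta^W$ we write $\cL_\eta$. This is the bipartite form of the witness in \cite{BHK19}.

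Their analysis cuts each graph $T$ into left, middle and right pieces. If the pieces could be chosen independently, the moment matrix would factor with a nearly diagonal middle term. But the pieces must be disjoint. In \cite{BHK19} this is corrected by a recursive factorization, together with a lemma that controls graphs with merged vertices.

\subsection{The Obstruction for Paley Graphs}
That analysis relies on norm bounds for matrices whose entries are sums of the products $\sigma_T$. These fail for the Paley graph \cite{KY23}. For example, for all $b\ne b'$,
\[
\sum_{a\ne a'}\chi(a-b)\chi(a-b')\chi(a'-b)\chi(a'-b')=3-p .
\]
The matrix with these off-diagonal entries has norm of order $p^2$. For a random graph it has norm about $p^{3/2}$.

We therefore pass to a submatrix. Map $V_1$ into the rows and $V_2$ into the columns of $\Sigma$ by independent uniformly random injections, and let $\sigma$ be the resulting signs. Weil's bound gives cancellation in $\E[\sigma_T]$ from either side of $T$. If $n_1n_2\le N$, interpolating between the two sides saves about $n_v^{-1/2}$ at every vertex of $T$, and this turns out to be enough. The witness then reaches sizes close to $\sqrt{n_1}$ and $\sqrt{n_2}$. Taking $n_1$ close to $N$ gives the exponent $1/2$.

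\subsection{The Averaged Witness}
To enforce the two size inequalities, we average $\cL_\eta$ over $\eta$.

\begin{definition}\label{def:witness}
Let $\bar\eta=(\bar\eta_1,\bar\eta_2)$ be a parameter, fixed in Section~\ref{sec:proof}. Put
\[
w_i^{(0)}(j)=\frac{k_i+1}{k_i+1+j}\,\bar\eta_i^{\,j},\qquad w^*(W)=w_1^{(0)}(|W\cap V_1|)\,w_2^{(0)}(|W\cap V_2|).
\]
Our witness is $\pE=\cL_{w^*}/\cL_{w^*}[1]$, with all variables outside the submatrix set to zero.
\end{definition}

\begin{proposition}\label{prop:support}
For every $w$, we have $\cL_w[x_S]=0$ unless $S$ is a biclique.
\end{proposition}
\begin{proof}
Adding or removing an edge inside $S$ does not change $S\cup V(T)$. So \eqref{eq:L} has the factor $\prod_{e\subseteq S}(1+\sigma_e)$.
\end{proof}

It remains to prove positivity. Given a polynomial $f$, we collect the left pieces into a vector $u(S,Z)$. Here $S$ is the separator at which a piece ends, and $Z$ is a set of \emph{marked} vertices that the piece must contain. By inclusion--exclusion, $\cL_\eta[f^2]$ is a quadratic form in $u$, and overlaps appear only as marks. Cutting a marked piece once more shows that the marked part of $u$ is a small linear image of $u$ itself. Hence the unmarked part dominates, and it contributes a sum of squares. No graphs with merged vertices arise.

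\section{Proof of the Main Result}\label{sec:proof}

\paragraph{Parameters.}
Let $\gamma_1=2\alpha+4\eps$ and $\gamma_2=2\beta+4\eps$, so that $\gamma_1+\gamma_2=1$. Set
\begin{gather*}
n_i=\lfloor N^{\gamma_i}\rfloor,\qquad \delta=N^{-\eps},\qquad \bar\eta_i=\delta n_i^{-1/2},\qquad\theta=N^{-\eps/4},\qquad\rho=1/\eps,\\
D=\lfloor\eps^2\log_2N/16\rfloor,\qquad d=\lfloor\eps D/32\rfloor .
\end{gather*}
Throughout, $N$ is large in terms of $\alpha$ and $\beta$. Then $d\ge\eps^3\log_2N/1000$, and
\begin{equation}\label{eq:params}
\frac{\log n_i}{\log n_j}\le\rho,\qquad \rho d\le\frac D{32},\qquad 2^{4D}\delta^{1/2}\le\theta,\qquad 2^{6\rho D}\delta\le\theta,\qquad\theta^{D/2}\le N^{-4d}.
\end{equation}

All the operators in the proof are sums over objects of the following kind.

\begin{definition}
A \emph{frame} $F=(X,T,R;S,Z;S',Z')$ consists of a set $X\subseteq V$ with $|X|\le2D$, a graph $T$ on $X$, and subsets $R,S,Z,S',Z'$ of $X$, such that:
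\begin{itemize}
\item $S\cap Z=S'\cap Z'=\emptyset$;
\item $R\subseteq(S\cap S')\cup(Z\cap Z')$, and no edge of $T$ lies inside $R$;
\item every vertex of $X\setminus(S\cup Z\cup S'\cup Z')$ meets an edge of $T$.
\end{itemize}
Let $m(F)=|X\setminus R|$. Let $\sep(F)$ be the minimum cost of a separator between $S\cup Z$ and $S'\cup Z'$ in $T$. A function of frames is \emph{symmetric} if it is invariant under permutations of $V_1$ and of $V_2$.
\end{definition}

\begin{theorem}\label{thm:frames}
With probability $1-o(1)$ over the submatrix, the following holds. For every $m\ge1$, every symmetric function $a$ with $|a(F)|\le(\sep(F)/n^X)^{1/2}$, and all real functions $\varphi,\psi$ on pairs of sets,
\[
\Big|\sum_{F:\ m(F)=m}a(F)\,\sigma_T\,\varphi(S,Z)\,\psi(S',Z')\Big|\le2^{3Dm}\|\varphi\|_2\|\psi\|_2 .
\]
\end{theorem}

The proof is in Section~\ref{sec:conc}. Fix a submatrix with this property. The rest of this section is deterministic.

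\subsection{Cutting a graph along a minimum separator}
Given a graph $T$ and a \emph{source} $I\subseteq V$, define for $P\subseteq V$
\[
\partial P=(I\cup N_T(P))\setminus P,\qquad\phi(P)=\log n^{\partial P}.
\]
Since $\phi(P)=\log n^{I\cup P\cup N_T(P)}-\log n^P$, the function $\phi$ is submodular. It is unaffected by edges inside the source.

If $P\cap J=\emptyset$, then $\partial P$ separates $I$ from $J$. Conversely, any separator $Y$ contains $\partial P$, where $P$ is the set of vertices reachable from $I\setminus Y$ without meeting $Y$. So the minimum cost of a separator is the minimum of $n^{\partial P}$ over sets $P$ disjoint from $J$.

Call $P$ \emph{tight} if $\phi(P')>\phi(P)$ for all $P'\subsetneq P$. A tight set lies in $I\cup V(T)$, because any other vertex can be removed without changing $\phi$.

\begin{definition}
A \emph{left piece} is a triple $(I,P,T)$ in which $P$ is tight for the source $I$, and every edge of $T$ meets $P$. Its \emph{end} is $S=\partial P$.
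\end{definition}

For a left piece we have $I\cup V(T)=P\sqcup S$ and $n^S\le n^I$.

\begin{lemma}\label{lem:split}
Fix $I,J\subseteq V$. The map $T=T_1\cup T_2$ is a bijection onto the set of all graphs from the set of pairs consisting of
\begin{itemize}
\item a left piece $(I,P,T_1)$, with end $S$ say, and
\item a graph $T_2$ such that $P$ is disjoint from $J\cup V(T_2)$, and $S$ is a minimum separator between $S$ and $J$ in $T_2$.
\end{itemize}
The minimum cost of a separator between $I$ and $J$ in $T$ is $n^S$. Moreover, let $Q$ be disjoint from $P$. Then $(I,P\cup Q,T)$ is a left piece if and only if $(S,Q,T_2)$ is, and in that case they have the same end.
\end{lemma}
\begin{proof}
Let $P$ be any tight set of $T$. Let $T_1$ consist of the edges meeting $P$, and put $T_2=T\setminus T_1$ and $S=\partial P$. The tightness of $P$ depends only on $T_1$. For $Q$ disjoint from $P$,
\begin{equation}\label{eq:shift}
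\partial(P\cup Q)=(S\cup N_{T_2}(Q))\setminus Q,
\end{equation}
which is the boundary of $Q$ in $T_2$ for the source $S$. By submodularity and tightness, every set $Y$ satisfies
\begin{equation}\label{eq:absorb}
\phi(Y\cup P)\le\phi(Y)+\phi(P)-\phi(Y\cap P)\le\phi(Y),
\end{equation}
and the last inequality is strict unless $Y\supseteq P$.

Suppose that $P\cap J=\emptyset$. By \eqref{eq:absorb}, $P$ minimizes $\phi$ among sets disjoint from $J$ if and only if it does so among those that contain $P$. By \eqref{eq:shift}, this holds if and only if $S$ is a minimum separator between $S$ and $J$ in $T_2$. So the decompositions of $T$ in the statement correspond to the tight minimizers. An inclusion-minimal minimizer is tight. By the strict case of \eqref{eq:absorb}, every minimizer contains every tight minimizer, so there is exactly one.

Finally, by \eqref{eq:absorb}, the tightness of $P\cup Q$ need only be tested on subsets that contain $P$. The last assertion now follows from \eqref{eq:shift}.
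\end{proof}

\subsection{Bounding the marked sums}
In this subsection and the next, fix $\eta$ with $\eta_i\in[\bar\eta_i/2,\bar\eta_i]$. Also fix a polynomial $f=\sum_If(I)x_I$, supported on bicliques of size at most $d$, with $\|f\|_2=1$.

For $0\le j\le D$, a biclique $S$, and a set $Z$ disjoint from $S$, define
\[
u_j(S,Z)=\sum_{\substack{(I,P,T)\text{ a left piece with end }S\\|P|=j,\ Z\subseteq P}}f(I)\,\eta^P\sigma_T,\qquad u=\sum_{j=0}^Du_j .
\]
Since $n^S\le n^I$, these vanish unless $|S|\le\rho d$ and $|Z|\le D$. Let $\mathcal H$ be the space of functions supported on such pairs $(S,Z)$ with $S$ a biclique. Give it the norm
\[
\|\varphi\|^2=\sum_{S,Z}h(S)\varphi(S,Z)^2,\qquad h(S)=\eta^S2^{e(S)},\qquad e(S)=|S\cap V_1|\,|S\cap V_2| .
\]
We have $N^{-|S|}\le h(S)\le1$, so $\|\varphi\|\le\|\varphi\|_2$.

\begin{lemma}\label{lem:u}
We have $\|u_j\|_2\le2\theta^j$ for all $j$, and $\|u\|^2\ge N^{-d}/2$.
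\end{lemma}
\begin{proof}
The function $u_0$ equals $f(S)$ when $Z=\emptyset$, and is zero otherwise.

For $j\ge1$, the inner product of $u_j$ with a test function in $\mathcal H$ is a sum over the frames $(P\cup S,T,I\cap S;S,Z;I,\emptyset)$, with coefficient $\eta^P$. Lemma~\ref{lem:split}, with $J=S$ and $T_2=\emptyset$, gives $\sep(F)\ge n^S$. Hence $\eta^P\le\delta^j(\sep(F)/n^X)^{1/2}$. Also $n^{S\setminus I}\le n^{I\setminus S}\le n^P$, so $m(F)=j+|S\setminus I|\le2\rho j$. Summing Theorem~\ref{thm:frames} over $m$ gives $\|u_j\|_2\le2\delta^j2^{6\rho Dj}\le2\theta^j$.

Now restrict $u$ to the pairs $(S,\emptyset)$ with $|S|\le d$. The restriction is within $4\theta$ of $f$ in $\ell_2$, and $h(S)\ge N^{-d}$ on these pairs. This gives the lower bound.
\end{proof}

Let $u^\bullet$ be the restriction of $u$ to pairs with $Z\ne\emptyset$.

\begin{proposition}\label{prop:marked}
We have $\|u^\bullet\|\le5\theta\|u\|$.
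\end{proposition}
\begin{proof}
Fix a biclique $S$ and a nonempty set $Z$. Take a left piece $(I,P,T_*)$ with end $S$ and $Z\subseteq P$, and apply Lemma~\ref{lem:split} with $J=S\cup Z$. The resulting tight set $P'$ lies in $P\cup S$ and avoids $S\cup Z$, so $P'\subseteq P\setminus Z$. By the lemma, such left pieces correspond bijectively to pairs consisting of
\begin{enumerate}
\item[(a)] a left piece $(S',Q,T)$ with end $S$ and $Z\subseteq Q$, such that $S'$ is a minimum separator between $S'$ and $S\cup Z$ in $T$; and
\item[(b)] a left piece $(I,P',T_1)$ with end $S'$, such that $P'$ is disjoint from $X=Q\cup S$.
\end{enumerate}
Here $P=P'\sqcup Q$ and $T_*=T_1\sqcup T$.

The conditions in (a) are preserved when we add or remove an edge that lies inside $S'$ but not inside $S$. The choices in (b) do not depend on $T$. As $S$ is a biclique, summing over these edges cancels all terms in which $S'$ is not a biclique. For the other terms, inclusion--exclusion writes the sum over (b) with $|P'|=j$ as
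\[
\sum_{Z'\subseteq X\setminus S'}(-1)^{|Z'|}u_j(S',Z').
\]
For $1\le i\le D$, define an operator $\Gamma_i$ on $\mathcal H$ by
\[
(\Gamma_i\varphi)(S,Z)=\sum_{\text{(a) with }|Q|=i}\eta^Q\sigma_T\sum_{Z'\subseteq X\setminus S'}(-1)^{|Z'|}\varphi(S',Z')\qquad(Z\ne\emptyset),
\]
and $(\Gamma_i\varphi)(S,\emptyset)=0$. We have shown that
\begin{equation}\label{eq:rec}
u^\bullet=\sum_{i\ge1,\ j\ge0,\ i+j\le D}\Gamma_iu_j .
\end{equation}

To bound $\Gamma_i$, rescale both arguments of its bilinear form by $h^{1/2}$. The form becomes a sum over the frames $(X,T,S\cap S';S,Z;S',Z')$, with coefficients $\pm\eta^Q(h(S)/h(S'))^{1/2}$. These frames have $m=m(F)\ge i$ and $\sep(F)\ge n^{S'}\ge n^S$. Also $e(S)-e(S')\le Dm$ and $|X\setminus S|+|X\setminus S'|\ge m$. So each coefficient has absolute value at most
\[
2^{Dm}\big(\eta^{X\setminus S}\eta^{X\setminus S'}\big)^{1/2}
\le2^{Dm}\delta^{m/2}\,\frac{(n^Sn^{S'})^{1/4}}{(n^X)^{1/2}}
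\le2^{Dm}\delta^{m/2}\Big(\frac{\sep(F)}{n^X}\Big)^{1/2}.
\]
By Theorem~\ref{thm:frames} and \eqref{eq:params}, $\|\Gamma_i\|\le\sum_{m\ge i}\theta^m\le2\theta^i$.

The sum \eqref{eq:rec} equals $\sum_{i=1}^D\Gamma_iu$ minus the terms with $i,j\le D<i+j$. By Lemma~\ref{lem:u}, these terms have total norm at most $4(D+1)^2\theta^D\le N^{-4d}\le\theta\|u\|$. Therefore $\|u^\bullet\|\le4\theta\|u\|+\theta\|u\|$.
\end{proof}

\subsection{Proving that $\cL_\eta$ is positive}

\begin{theorem}\label{thm:psd}
We have $\cL_\eta[f^2]\ge N^{-d}/4$.
\end{theorem}
\begin{proof}
By definition, $\cL_\eta[f^2]=\sum f(I)f(J)\eta^W\sigma_{T_*}$, where the sum is over triples $(I,J,T_*)$ such that $W=I\cup J\cup V(T_*)$ has size at most $D$.

Apply Lemma~\ref{lem:split} to remove a left piece $(I,P,T_1)$ with end $S$. Apply it again to the remaining graph $T_2$, with source $J$ and target $S$. This removes a left piece $(J,P',T_3)$ with end $S'$, and leaves a graph $T$. The minimum cost between $S$ and $J$ in $T_2$ is $n^{S'}$, so the condition on $T_2$ in the first step says exactly that $n^S=n^{S'}$.

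Call $(S,S',T)$ a \emph{middle piece} if both $S$ and $S'$ are minimum separators between $S$ and $S'$ in $T$, and put $Y=S\cup S'\cup V(T)$. The triples $(I,J,T_*)$ thus correspond bijectively to choices of a middle piece and two left pieces with ends $S$ and $S'$, subject only to $P$, $Y$ and $P'$ being pairwise disjoint. In that case $W=P\sqcup Y\sqcup P'$.

Adding or removing edges inside $S$ or inside $S'$ preserves middle pieces and does not change $Y$. So only terms in which $S$ and $S'$ are bicliques survive. In these terms we sum out the edges inside $S\cap S'$, which gives a factor $2^{e(S\cap S')}$. From now on, $T$ has no edge inside $S\cap S'$.

The indicator that $P$, $Y$ and $P'$ are pairwise disjoint equals
\[
\sum_{Z_0\subseteq(P\cap P')\setminus Y}\ \sum_{Z_1\subseteq P\cap Y}\ \sum_{Z_2\subseteq P'\cap Y}(-1)^{|Z_0|+|Z_1|+|Z_2|}.
\]
It follows that
\begin{equation}\label{eq:form}
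\cL_\eta[f^2]=\sum_{i+j+j'\le D}\Phi_i(u_j,u_{j'}),
\end{equation}
where $\Phi_i$ is the bilinear form on $\mathcal H$ given by
\[
\Phi_i(\varphi,\psi)=\sum_{\substack{(S,S',T)\\|Y|=i}}2^{e(S\cap S')}\eta^Y\sigma_T\sum_{Z_0,Z_1,Z_2}(-1)^{|Z_0|+|Z_1|+|Z_2|}\varphi(S,Z_0\cup Z_1)\,\psi(S',Z_0\cup Z_2).
\]
The inner sum is over $Z_0\subseteq V\setminus Y$, $Z_1\subseteq Y\setminus S$ and $Z_2\subseteq Y\setminus S'$.

Each term of $\Phi_i$ corresponds to a frame with $X=Y\cup Z_0$, $R=(S\cap S')\cup Z_0$, $Z=Z_0\cup Z_1$ and $Z'=Z_0\cup Z_2$, and the frame determines the term. Here $m=|Y\setminus(S\cap S')|\ge i-\rho d$ and $\sep(F)\ge n^{Z_0}n^S$. After rescaling by $h^{1/2}$, the coefficient has absolute value at most
\[
\big(\eta^{Y\setminus S}\eta^{Y\setminus S'}\big)^{1/2}\le\delta^{m/2}\Big(\frac{n^S}{n^Y}\Big)^{1/2}\le\delta^{m/2}\Big(\frac{\sep(F)}{n^X}\Big)^{1/2}.
\]
By Theorem~\ref{thm:frames}, the terms with a given $m\ge1$ form a bilinear form of norm at most $\theta^m$. This holds for a single $i$, and also for the sum over all $i\le D$.

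The terms with $m=0$ have $Y=S=S'$ and $T=Z_1=Z_2=\emptyset$. They occur only for $i\le\rho d$, and they sum to $\sum_{S,Z}(-1)^{|Z|}h(S)\varphi(S,Z)\psi(S,Z)$. Consequently
\[
\|\Phi_i\|\le2\theta^{\,i-\rho d}\qquad\text{and}\qquad\sum_{i\le D}\Phi_i(u,u)\ge\|u\|^2-2\|u^\bullet\|^2-2\theta\|u\|^2 .
\]
The sum \eqref{eq:form} differs from $\sum_{i\le D}\Phi_i(u,u)$ by the terms with $i,j,j'\le D<i+j+j'$. These total at most $8(D+1)^3\theta^{D-\rho d}\le N^{-4d}$ in absolute value. Proposition~\ref{prop:marked} and Lemma~\ref{lem:u} now give $\cL_\eta[f^2]\ge\|u\|^2/2\ge N^{-d}/4$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:formal}(i)]
Let $g=(s_1-k_1)^{e_1}(s_2-k_2)^{e_2}$. We show that $\cL_{w^*}[gf^2]>0$ for every $f$ with $\|f\|_2=1$ that is supported on bicliques of size at most $d$. Taking $g=f=1$ then shows that Definition~\ref{def:witness} makes sense. Proposition~\ref{prop:support} gives the biclique constraints, and lets us discard the other monomials of a general $f$.

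Multiplying by $g$ only changes the weight. Indeed, replacing $x_S$ by $x_vx_S$ in \eqref{eq:L} replaces $W=S\cup V(T)$ by $W\cup\{v\}$. Put
\[
w_i^{(1)}(j)=(j-k_i)\,w_i^{(0)}(j)+(n_i-j)\,w_i^{(0)}(j+1).
\]
Summing over $v$ gives $\cL_{w^*}[g\,x_S]=\cL_{w_g}[x_S]$, where
\[
w_g(W)=w_1^{(e_1)}(|W\cap V_1|)\,w_2^{(e_2)}(|W\cap V_2|)\qquad\text{for }|W|\le D-2 .
\]
For $|W|\in\{D-1,D\}$, the cutoff may delete some of the at most four terms of this product. In all cases $|w_g(W)|\le4N^2\bar\eta^W$.

Dropping the index $i$, direct integration shows that $w^{(e)}(j)=\int_{[0,1]}(\bar\eta t)^j\,d\nu^{(e)}(t)$, where
\[
\nu^{(0)}=(k+1)t^k\,dt,\qquad
\nu^{(1)}=(k+1)\Big[(1-\bar\eta)\,\mathrm{Dirac}_1+t^k\big(\bar\eta(n+k+2)t-2k-1\big)\,dt\Big].
\]
Our parameters satisfy $4k+2\le\bar\eta n\le\sqrt N$. So each of these measures is nonnegative on $[\frac12,1]$, with mass at least $\frac12$ there. Each has total variation at most $N$, of which at most $N2^{-k}$ lies on $[0,\frac12)$. Thus
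\[
w_g(W)=\int\eta^W\,d\nu(\eta)+w'(W),
\]
where $\nu$ is a positive measure of mass at least $\frac14$ on $\prod_i[\bar\eta_i/2,\bar\eta_i]$. The remainder satisfies $|w'(W)|\le\kappa_{|W|}\bar\eta^W$, with $\kappa_j=2N^22^{-\min(k_1,k_2)}$ for $j\le D-2$ and $\kappa_{D-1}=\kappa_D=5N^2$.

By Theorem~\ref{thm:psd}, the integral contributes at least $N^{-d}/16$ to $\cL_{w_g}[f^2]$. For the remainder, apply Theorem~\ref{thm:frames} to the frames $(W,T,\emptyset;I,\emptyset;J,\emptyset)$, using only $\sep(F)\ge1$. The terms with $|W|=j$ contribute at most $\kappa_j(2^{3D}\delta)^j\le\kappa_j\theta^j$ in absolute value, and this bound is trivial for $j=0$. Since $k_1$ and $k_2$ are powers of $N$, \eqref{eq:params} gives $\sum_j\kappa_j\theta^j\le N^{-2d}$. Hence $\cL_{w^*}[gf^2]\ge N^{-d}/16-N^{-2d}>0$.
\end{proof}

\section{Concentration of the Sampled Graph Matrices}\label{sec:conc}

We prove Theorem~\ref{thm:frames} by the trace method. For independent signs, a closed walk contributes only if it uses each edge an even number of times. Here every walk may contribute. The next lemma bounds the contribution of the edges used an odd number of times, and it is the only place where the lower bound uses the Weil property.

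\begin{lemma}\label{lem:bias}
If $|V(T)|\le L\le N/2$, then $|\E\,\sigma_T|\le\prod_{v\in V(T)}4L^2n_v^{-1/2}$.
\end{lemma}
\begin{proof}
Let $t_i=|V(T)\cap V_i|$, and condition on the images of $V_2$. Then $\sigma_T$ is a product of $t_1$ functions, one for each vertex of $V(T)\cap V_1$, evaluated at distinct rows. Each function is a product of between $1$ and $L$ distinct columns.

The indicator that a tuple of rows has distinct entries is $\sum_\pi\operatorname{sgn}(\pi)\,\mathbf 1[\pi\text{ fixes the tuple}]$, where $\pi$ ranges over permutations of the $t_1$ positions. For each $\pi$, the sum over tuples factors over the cycles of $\pi$. A fixed point contributes at most $2L\sqrt N$ in absolute value. A cycle of length $\ell\ge2$ contributes at most $N\le N^{\ell/2}$. There are at least $(N/2)^{t_1}$ tuples of distinct rows, so
\[
|\E\,\sigma_T|\le t_1!\,(2L\sqrt N)^{t_1}(N/2)^{-t_1}\le(4L^2N^{-1/2})^{t_1}.
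\]
The same bound holds with $t_2$ in place of $t_1$. Take the geometric mean of the two bounds with weights $\gamma_1$ and $\gamma_2$, and use $n_i\le N^{\gamma_i}$.
\end{proof}

\subsection{Proofs of Concentration}
A \emph{pattern} $H$ is a bipartite graph on an abstract set $X$ of at most $2D$ vertices, each assigned to side $1$ or $2$, with subsets $U,U'\subseteq X$ and $R\subseteq U\cap U'$. We require that $m=|X\setminus R|\ge1$, and that no vertex outside $U\cup U'$ is isolated. Let $\sep(H)$ be the minimum cost of a separator between $U$ and $U'$.

A \emph{labeling} is a side-preserving injection into $V$. The matrix $M_H$ has rows indexed by labelings of $U$ and columns indexed by labelings of $U'$. Each entry is the sum of $\sigma_{\ell(H)}$ over all labelings $\ell$ of $X$ that extend both indices.

\begin{lemma}\label{lem:trace}
There is a $\Lambda=O(\log^9N)$ such that, with probability $1-o(1)$, every pattern satisfies $\|M_H\|\le\Lambda^m(n^X/\sep(H))^{1/2}$.
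\end{lemma}
\begin{proof}
Let $r=\lceil\log_2N\rceil^2$ and $L=4rD$. Expand $\Tr(M_HM_H^\top)^r$ as a sum over labelings $\ell_1,\dots,\ell_{2r}$ of $X$, which we call \emph{blocks}. Blocks $b$ and $b+1$ agree on $U'$ when $b$ is odd and on $U$ when $b$ is even, with indices taken cyclically. So each block has an \emph{entry}, which is $U$ or $U'$, and an \emph{exit}, which is the other.

All blocks agree on $R$. Group the terms according to which of the other $2rm$ labels are equal. There are at most $(2rm)^{2rm}$ groups. Fix one, and call its distinct labels \emph{nodes}. A node is \emph{odd} if it meets an edge that is used an odd number of times in total, and \emph{even} otherwise. The nodes in $\ell_1(U)$ are \emph{pinned}. At most $2rm$ nodes are unpinned. Since $4L^2n_v^{-1/2}\le1$, Lemma~\ref{lem:bias} bounds the expected contribution of the group by
\begin{equation}\label{eq:group}
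N^{2D}(4L^2)^{2rm}\prod_{v\text{ unpinned, even}}n_v\prod_{v\text{ unpinned, odd}}n_v^{1/2}.
\end{equation}
Split the factor of each unpinned node into two equal factors. Charge one to the first block that contains the node, and the other to the last.

Now fix a block. Call a vertex of $X$ \emph{new} if its node is unpinned and occurs in no earlier block. Call it \emph{final} if its node is unpinned and occurs in no later block. No entry vertex is new, and no exit vertex is final. If an edge of the block has a new endpoint and a final endpoint, possibly the same one, then it is used exactly once, so both of its endpoints are odd. In particular, a vertex that is both new and final is odd, since it lies outside $U\cup U'$ and so has an edge.

Let $Y_0$ be the set of vertices that are neither new nor final. Let $Y_1$ be the set of odd vertices that are final but not new, and $Y_2$ the set of odd vertices that are new but not final. The total charge to the block is
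\[
(n^X)^{1/2}\big(n^{Y_0\cup Y_1}\,n^{Y_0\cup Y_2}\big)^{-1/4}.
\]
We claim that $Y_0\cup Y_1$ and $Y_0\cup Y_2$ are both separators. Take a path from the entry to the exit that avoids $Y_0$. Its first vertex is final and not new, and its last vertex is new and not final. The last vertex on the path that is not new is final, and is followed by a new vertex. So it is odd and lies in $Y_1$. Symmetrically, the first vertex that is not final lies in $Y_2$. This proves the claim.

Each block is therefore charged at most $(n^X/\sep(H))^{1/2}$. Summing \eqref{eq:group} over the groups, and using $N^{2D}\le2^{2r}$, gives
\[
\E\Tr(M_HM_H^\top)^r\le2^{2r}(8rmL^2)^{2rm}\big(n^X/\sep(H)\big)^r .
\]
By Markov's inequality, $\|M_H\|\le4(8rmL^2)^m(n^X/\sep(H))^{1/2}$ except with probability $2^{-2r}$. Up to isomorphism there are at most $2D\cdot10^{2D}2^{D^2}\le2^r$ patterns. A union bound proves the lemma with $\Lambda=64rDL^2$.
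\end{proof}

It remains to pass from labelings to sets, at a cost that depends on $m$ rather than on $|X|$.

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
Assume the conclusion of Lemma~\ref{lem:trace}, and fix a linear order on $V$. In a frame, divide $R$ into four classes, according to side and to membership in $S$ or in $Z$. Number each class in increasing order, and number $X\setminus R$ in any of the $m!$ possible ways. This presents the frame as a labeling of a numbered pattern $H$, with $U=S\cup Z$ and $U'=S'\cup Z'$, in which the four sets $S,Z,S',Z'$ are also recorded. No edge lies inside $R$, so there are at most $(2D+1)^4(18\cdot2^{2D})^m$ numbered patterns.

For a labeling $\ell$ of $U$, let $\varphi_H(\ell)=\varphi(\ell(S),\ell(Z))$ if $\ell$ is increasing on each class of $R$, and let $\varphi_H(\ell)=0$ otherwise. Define $\psi_H$ on labelings of $U'$ in the same way. Since $a$ is symmetric, the sum in the theorem equals
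\[
\frac1{m!}\sum_Ha(H)\,\langle\varphi_H,M_H\psi_H\rangle .
\]
A labeling in the support of $\varphi_H$ is determined by the pair $(\ell(S),\ell(Z))$ and by its values outside $R$. So $\|\varphi_H\|_2^2\le(2D)^m\|\varphi\|_2^2$, and likewise for $\psi_H$. Also $|a(H)|\,\|M_H\|\le\Lambda^m$. The sum is therefore at most
\[
(2D+1)^4\big(36D\Lambda\,2^{2D}\big)^m\|\varphi\|_2\|\psi\|_2\le2^{3Dm}\|\varphi\|_2\|\psi\|_2
\]
in absolute value, because $2^D$ grows as a power of $N$.
\end{proof}

\appendix
\section{Karatsuba's Argument in the SOS Hierarchy}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:formal}(ii)]
Let $t=\lceil1/(2\beta)\rceil$, and suppose that $\pE$ is a level-$2t$ solution. If $|S|\le2t$, then $x_S=x_S^2$ gives $\pE[x_S]\ge0$ and $\pE[(s_2-k_2)x_S]\ge0$. Hence $\pE[s_2^{j+1}]\ge k_2\pE[s_2^j]$ for $j<2t$, and so $\pE[s_2^{2t}]\ge k_2^t\,\pE[s_2^t]>0$.

For a row $a$, put $y_a=\sum_b\Sigma_{ab}x_b$. The biclique constraints give $\pE[x_ay_a^{2t}]=\pE[x_as_2^{2t}]$. Also $(1-x_a)y_a^{2t}$ is the square of $(1-x_a)y_a^t$. Therefore
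\[
k_1\pE[s_2^{2t}]\le\pE[s_1s_2^{2t}]\le\sum_a\pE[y_a^{2t}]=\sum_{b_1,\dots,b_{2t}}\pE[x_{b_1}\cdots x_{b_{2t}}]\sum_a\prod_{i=1}^{2t}\Sigma_{ab_i}.
\]
If some column occurs an odd number of times in the tuple, the inner sum is at most $4t\sqrt N$. Otherwise it equals $N$, and the tuple is constant on the pairs of one of the at most $(2t)^t$ perfect matchings of $\{1,\dots,2t\}$. It follows that
\[
k_1\pE[s_2^{2t}]\le4t\sqrt N\,\pE[s_2^{2t}]+(2t)^tN\,\pE[s_2^t].
\]
Since $k_2^t\ge\sqrt N$, we obtain $k_1\le(4t+(2t)^t)\sqrt N$. This is false for large $N$ when $\alpha>1/2$.
\end{proof}

\end{document}
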